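\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}

\begin{document}

\title{Entropy Drift and the Mutation Threshold for Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(1+1)$ evolutionary algorithm maximizes a function $f:\{0,1\}^n\to\R$ by repeatedly flipping every bit of its current string with probability $c/n$ and keeping the outcome unless the value of $f$ drops. On strictly monotone functions it was known to need $O(n\log^2 n)$ rounds for $c\le 1+\eps$, with an unspecified $\eps>0$, and exponentially many rounds in the worst case for $c>2.13\ldots$. We show that $O(n\log n)$ rounds suffice for every $c<1.54$. This order is optimal, and the bound is new even for the standard choice $c=1$. We also show that for every $c\ge 1.589$ some monotone function requires $e^{\Omega(n)}$ rounds.
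\end{abstract}

\section{Introduction}

Monotone functions are a basic test for a hillclimbing heuristic. A function $f:\{0,1\}^n\to\R$ is \emph{(strictly) monotone} if turning a zero bit into a one bit always increases its value, so there is an improving single bit flip at every point except the optimum. The heuristic that we consider is the $(1+1)$ evolutionary algorithm, or \emph{EA}. In every round it derives an \emph{offspring} from its current string by flipping the bits independently with probability $c/n$, and it moves to the offspring if this does not decrease $f$. The constant $c>0$ is the \emph{mutation parameter}, and the \emph{optimization time} is the number of rounds needed to reach the maximum.

On linear functions the value of $c$ affects only the leading constant of the optimization time~\cite{Witt}. For monotone functions, Doerr, Jansen, Sudholt, Winzen and Zarges~\cite{DJSWZ10,DJSWZ13} found that the time is $\Theta(n\log n)$ for $c<1$, but can be exponential for $c>16$. In~\cite{DJSWZ10} they asked for the correct order at $c=1$, where a result of Jansen~\cite{Jansen} gives $O(n^{3/2})$. They also asked for the critical value $c^*$ up to which the time is polynomial on all monotone functions. Lengler and Steger~\cite{LS} constructed exponentially hard functions for $c\ge 2.2$, and their construction works for all $c>2.13\ldots$, see~\cite{Lengler}. In the other direction, Lengler, Martinsson and Steger~\cite{LMS} used entropy compression to obtain the bound $O(n\log^2n)$ for $c\le1+\eps$, with an unspecified $\eps>0$. To our knowledge these are the best previous bounds, and the critical value is listed as open in~\cite{HLR}.

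More is known if the function may change between rounds. For linear functions whose positive weights are redrawn at random in every round, the worst-case threshold is the positive root $1.5936\ldots$ of $(2-c)e^c=2$, see Lengler and Schaller~\cite{LSch} and Hasebe, Lengler and Ravi~\cite{HLR}. If the function may depend on the current search point, then $c=1$ can cost $\Theta(n^{3/2})$ rounds~\cite{KLLS}.

In this paper we answer the first question of Doerr et al.\ and confine the answer to the second to a short interval. We prove that the optimization time is $\Theta(n\log n)$ on every monotone function for all $c<1.54$ (Theorem~\ref{thm:fast} in Section~\ref{sec:fast}), and that it can be exponential for all $c\ge1.589$ (Theorem~\ref{thm:slow} in Section~\ref{sec:slow}). Hence
\[
1.54\le c^*\le 1.589 .
\]
We do not determine $c^*$ exactly, but the upper bound rules out the natural candidate $1.5936\ldots$. The proofs are self-contained. Each of them contains one short numerical computation, which can be checked with a calculator.

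\section{Basic Tools}\label{sec:tools}

Our upper bound rests on a drift argument in which the potential is a function of the \emph{distribution} of the search point. The idea of using entropy for this problem is due to~\cite{LMS}. Comparing a relative entropy with its time derivative is a standard technique for Markov chains, see e.g.~\cite{BT}.

All logarithms are natural. For sets we write $W+i$, $W-i$ and $W+D$ for $W\cup\{i\}$, $W\setminus\{i\}$ and $W\cup D$. Fix reals $N\ge n$ and $K\ge2$. For a strictly positive probability distribution $\mu$ on the subsets of $[n]$ let
\[
\pi(Z):=\frac{|Z|!}{N^{|Z|}},\qquad \varphi(Z):=\frac{\mu(Z)}{\pi(Z)},\qquad
M:=\sum_Z\mu(Z)|Z|,\qquad F:=\sum_Z\mu(Z)\log\varphi(Z)+KM .
\]
An \emph{edge} is a pair $\alpha=(W,i)$ with $W\subseteq[n]$ and $i\in[n]\setminus W$. We put
\[
\mu^+_\alpha:=\mu(W+i),\qquad \mu^-_\alpha:=\frac{|W|+1}{N}\,\mu(W),\qquad
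\mathcal I:=\sum_\alpha\mu^+_\alpha\log\frac{\mu^+_\alpha}{\mu^-_\alpha}.
\]
Then $\mu^+_\alpha/\mu^-_\alpha=\varphi(W+i)/\varphi(W)$, and
\begin{equation}\label{eq:mass}
\sum_\alpha\mu^+_\alpha=M,\qquad \sum_\alpha\mu^-_\alpha\le M+1 .
\end{equation}

\begin{lemma}\label{lem:F}
We have $M-1\le F\le M(\log N+K)$ and $F\le\mathcal I+(K+1)M$.
\end{lemma}
\begin{proof}
Since $\sum_Z\pi(Z)e^{-|Z|}\le\sum_{k\ge 0} e^{-k}<e$, Jensen's inequality gives $\sum_Z\mu(Z)\log(\varphi(Z)e^{|Z|})\ge-1$. Thus $F\ge(K-1)M-1\ge M-1$. The second inequality follows from $\varphi(Z)\le N^{|Z|}$.

For the last one let $Z$ have distribution $\mu$. By the chain rule, the Shannon entropy $H(\mu)$ is at least the sum over all $i$ of the entropy of the indicator of $i\in Z$ conditioned on $Z-i$ (Han's inequality~\cite{Han}). Therefore
\[
H(\mu)\ge\sum_{(W,i)}\mu(W+i)\log\frac{\mu(W)}{\mu(W+i)}=-\mathcal I+\Exp\Big[|Z|\log\frac N{|Z|}\Big].
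\]
Now use $F=-H(\mu)+\Exp[\log(1/\pi(Z))]+KM$ and $\log(1/\pi(Z))\le|Z|\log(N/|Z|)+|Z|$.
\end{proof}

For a continuous-time Markov chain $(Z_t)_{t\ge0}$ on the subsets of $[n]$ with transition rates $Q(Z,Z')$ we define the \emph{entropy drift}
\begin{equation}\label{eq:Delta}
\Delta(\mu):=\sum_{Z\ne Z'}\mu(Z)Q(Z,Z')\Big(\log\frac{\varphi(Z')}{\varphi(Z)}+K(|Z'|-|Z|)\Big).
\end{equation}
The next statement plays the role of the multiplicative drift theorem.

\begin{lemma}\label{lem:entropydrift}
Let $\gamma,C>0$, and assume that $\Delta(\mu)\le-\gamma F(\mu)+C$ for all strictly positive $\mu$. Then for every fixed initial state $Z_0$ and all $t\ge0$,
\[
\Exp[|Z_t|]\le e^{-\gamma t}|Z_0|(\log N+K)+C/\gamma+1 .
\]
\end{lemma}
\begin{proof}
If the initial distribution $\mu_0$ is strictly positive, then so is the distribution $\mu_t$ at time $t$, and differentiation gives $\frac{d}{dt}F(\mu_t)=\Delta(\mu_t)$. Hence $F(\mu_t)\le e^{-\gamma t}F(\mu_0)+C/\gamma$. Apply Lemma~\ref{lem:F} on both sides and let $\mu_0$ tend to a point mass.
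\end{proof}

To bound the terms of~\eqref{eq:Delta} we will use $\log x\le x-1$ in the form
\begin{equation}\label{eq:tangent}
a\log\frac{a'}{a}\le\theta a'-a(1+\log\theta)\qquad\text{for all }a,a',\theta>0,
\end{equation}
with $a=\mu(Z)$ and $a'=\pi(Z)\varphi(Z')$.

For the lower bound we need a version of the negative drift theorem of Hajek~\cite{Hajek} and Oliveto and Witt~\cite{OW}. We include the usual proof.

\begin{lemma}\label{lem:negative}
For all $g,C>0$ there is $\lambda>0$ with the following property. Let $a_1<a_2$, let $(X_t)_{t\in\mathbb N_0}$ be adapted to a filtration $(\mathcal F_t)$ with $X_0\ge a_2$, and let $\tau$ be a stopping time. Assume that on the event $t<\tau$ we have $\Exp[e^{|X_{t+1}-X_t|/C}\mid\mathcal F_t]\le C$, and that moreover $\Exp[X_{t+1}-X_t\mid\mathcal F_t]\ge g$ if $a_1<X_t<a_2$. Then for all $T\in\mathbb N$,
\[
\Pr\big[X_t\le a_1\text{ for some }t\le\min\{T,\tau\}\big]\le(1+CT)e^{-\lambda(a_2-a_1)}.
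\]
\end{lemma}
\begin{proof}
Stop the process at time $\tau$ or when $X_t\le a_1$. We have $e^{-\lambda x}\le1-\lambda x+\lambda^2x^2e^{\lambda|x|}$. So for small $\lambda$ the conditional expectation of $e^{-\lambda(X_{t+1}-X_t)}$ is at most $1$ if $X_t<a_2$, and at most $C$ otherwise. Hence $\Exp[e^{-\lambda X_t}]$ grows by at most $Ce^{-\lambda a_2}$ per step, and Markov's inequality at time $T$ gives the claim.
\end{proof}

\section{The Algorithm on Monotone Functions}

We identify a string with the set $Z\subseteq[n]$ of its zero bits. So $f$ is monotone if $Z\subsetneq Z'$ implies $f(Z)>f(Z')$, and the optimum is $\emptyset$. A mutation removes a set $U\subseteq Z$ and adds a set $D\subseteq[n]\setminus Z$. It is always accepted if $D=\emptyset$, and it is never accepted if $U=\emptyset\ne D$. We assume throughout that $n$ is sufficiently large, and \emph{whp} means with probability $1-o(1)$.

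\subsection{Small Mutation Parameters}\label{sec:fast}

\begin{theorem}\label{thm:fast}
Let $0<c<1.54$ be a constant. For every monotone function and every starting point, the optimization time of the EA with mutation rate $c/n$ is $O(n\log n)$ in expectation and whp. The hidden constant depends only on $c$.
\end{theorem}

For a random starting point this is tight, since whp at least $n/3$ bits have to be flipped at least once each, which takes $\Omega(n\log n)$ rounds.

Let us first explain the idea. As observed in~\cite{LMS}, a mutation that removes a single zero $i$ can only be accepted if all new zeros are less valuable than $i$. To push the algorithm away from the optimum, the function must therefore place the zeros at valuable positions, and this is only possible if their distribution is far from uniform. The potential $F$ charges for the number of zeros and for this non-uniformity together. We will count the accepted mutations once from their origin and once from their destination, and the two counts will be governed by two ranks that we attach to every edge.

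From now on we fix
\[
b:=1.54,\qquad K:=2.2,\qquad z:=\frac{c}{n-c},\qquad N:=\frac bz .
\]
Then $N\ge n$, i.e., $zn\le b$. A mutation that flips a given set of $m$ bits has probability $(1-c/n)^nz^m$. We perform the rounds at the arrival times of a Poisson process of rate $\nu:=z^{-1}(1-c/n)^{-n}=\Theta(n)$. In the resulting chain $(Z_t)$ every accepted mutation $(U,D)$ has rate $z^{|U|+|D|-1}$.

We start with the numerical part of the proof.

\begin{lemma}\label{lem:numbers}
Let $\theta(y):=1.75+2.2y-e^y$. Then $0.4\le\theta\le2$ on $[0,b]$ and $\frac1b\int_0^b\log\theta(y)\,dy\ge0.03$. Moreover, there is a Lipschitz function $u:[0,b]\to\R$ such that, with
\[
v(s):=\int_s^be^{u(t)-u(s)}dt\qquad\text{and}\qquad w(s):=\int_0^s(u(s)-u(t))\,dt,
\]
we have for all $s\in[0,b]$
\[
G(s):=(2.2s-3.2)e^s+1.2(b-s)+0.75+v(s)-w(s)\le0.02 .
\]
\end{lemma}
\begin{proof}
Let $u$ be continuous and piecewise linear with $u(0)=0$, with breakpoints $s_l$ and with slope $\sigma_l$ on $[s_l,s_{l+1}]$ as in the following table.
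\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$s_l$&$\sigma_l$&$v(s_l)$&$w(s_l)$&$G(s_l)$&$\log\theta(s_l)$\\
\midrule
0.00&$-4.13$&0.6189&$0.0000$&0.0169&$-0.2877$\\
0.10&$-2.69$&0.8115&$-0.0207$&0.0167&$-0.1452$\\
0.25&$-1.71$&1.0301&$-0.0913$&0.0167&$0.0158$\\
0.45&$-0.95$&1.2117&$-0.2110$&0.0147&$0.1584$\\
0.70&$-0.24$&1.2543&$-0.3475$&0.0170&$0.2439$\\
0.90&$0.55$&1.1111&$-0.3859$&0.0143&$0.2393$\\
1.10&$1.62$&0.8060&$-0.2759$&0.0166&$0.1534$\\
1.25&$2.74$&0.4989&$0.0096$&0.0167&$0.0096$\\
1.35&$3.91$&0.2919&$0.3658$&0.0169&$-0.1478$\\
1.45&$5.18$&0.1147&$0.9132$&0.0168&$-0.3903$\\
1.54& &0.0000&$1.6102$&0.0168&$-0.7478$\\
\bottomrule
\end{tabular}
\end{center}
The entries are rounded to four decimals. With $x_l:=e^{\sigma_l(s_{l+1}-s_l)}$ they are obtained from $v(b)=w(0)=0$ and
\[
v(s_l)=\frac{x_l-1}{\sigma_l}+x_l\,v(s_{l+1}),\qquad w(s_{l+1})=w(s_l)+\frac{\sigma_l}2(s_{l+1}^2-s_l^2).
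\]
On a piece of slope $\sigma$ we have $v'=-1-\sigma v$ and $w'=\sigma s$, and thus $G''=(2.2s+1.2)e^s+\sigma^2v>0$. So $G$ attains its maximum at a breakpoint, and $G\le 0.02$.

The function $\theta$ is concave, with $\theta(0)=0.75$, $\theta(b)>0.47$ and maximum $\theta(\log 2.2)<1.3$. Hence $\log\theta$ is concave too, and its integral is at least the trapezoid sum over the points $s_l$. This sum exceeds $0.05>0.03\,b$.
\end{proof}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:main}
For every monotone $f$ and every strictly positive $\mu$ we have $\Delta(\mu)\le-\gamma F(\mu)+O(1)$, where $\gamma:=10^{-3}$ and the hidden constant depends only on $c$.
\end{lemma}
\begin{proof}
Write $\Delta=\Delta_0+\Delta_1+\Delta_2+\Delta_3$. The first three terms collect the accepted mutations with $|U|=1$ and with $|D|=0$, $|D|=1$ and $|D|\ge2$, respectively. The last one collects those with $|U|\ge2$.

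\smallskip\noindent\textbf{Ranks.}
We first break ties. If $f(W+i)=f(W+j)$, then the exchange of $i$ and $j$ is accepted in both directions. Together the two directions contribute
\[
z\big(\mu(W+i)-\mu(W+j)\big)\log\frac{\mu(W+j)}{\mu(W+i)}\le0
\]
to $\Delta_1$. Let $S\le0$ be the total contribution of all tied exchanges. Consider an arbitrary tie-breaking order and its reverse. Each tied exchange goes upwards in exactly one of them, so in one of them the upward exchanges contribute at least $S/2\ge S$. Thus there is a linear order $\prec$ on the subsets of $[n]$ such that $f(A)<f(A')$ implies $A\prec A'$, and such that
\begin{equation}\label{eq:swaps}
\Delta_1\le z\sum_W\ \sum_{\substack{i,j\notin W\\ W+i\prec W+j}}\mu(W+i)\log\frac{\mu(W+j)}{\mu(W+i)} .
\end{equation}
For an edge $\alpha=(W,i)$ define
\[
s_\alpha:=z\,|\{j\notin W: W+i\prec W+j\}|,\qquad q_\alpha:=|\{j\in W: W-j+i\prec W\}|,\qquad y_\alpha:=\frac{b\,q_\alpha}{|W|+1}.
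\]
So $s_\alpha$ measures the rank of $i$ among the one bits of $W$, and $y_\alpha$ its rank among the zero bits of $W+i$. Both lie in $[0,b]$. We need three properties.
\begin{enumerate}
\item[(a)] For fixed $W$, the numbers $s_{(W,i)}$ take each of the values $0,z,\ldots,(n-|W|-1)z$ once. Moreover, $W+i\prec W+j$ holds if and only if $s_{(W,j)}<s_{(W,i)}$.
\item[(b)] For fixed $Z$, the numbers $q_{(Z-i,i)}$ with $i\in Z$ take each of the values $0,\ldots,|Z|-1$ once.
\item[(c)] We have $\sum_\alpha\mu^-_\alpha y_\alpha\le\sum_\alpha\mu^+_\alpha(b-s_\alpha)$.
\end{enumerate}
The first two hold because $\prec$ is a linear order. For (c), fix $Z$ and count the pairs $j\in Z$, $i\notin Z$ with $Z-j+i\prec Z$ in two ways. This gives
\[
\sum_{i\notin Z}q_{(Z,i)}=\sum_{j\in Z}\big(n-|Z|-s_{(Z-j,j)}/z\big).
\]
Now multiply by $z\mu(Z)$, sum over $Z$, and use $zn\le b$.

\smallskip\noindent\textbf{No new zero.}
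We have $\Delta_0=\sum_\alpha\mu^+_\alpha(\log(\mu^-_\alpha/\mu^+_\alpha)-K)$. For $x>0$ the quantity $x-1-\log x$ is at least $\max\{0,-1-\log x\}$, so $\log x\le x-1+\gamma(1+\log x)$. We apply this with $x=\theta(y_\alpha)\mu^-_\alpha/\mu^+_\alpha$. Since $\log\theta\le1$, we obtain
\begin{equation}\label{eq:D0}
\Delta_0\le\sum_\alpha\mu^-_\alpha\theta(y_\alpha)-\sum_\alpha\mu^+_\alpha\big(K+1+\log\theta(y_\alpha)\big)-\gamma\mathcal I+2\gamma M .
\end{equation}

\smallskip\noindent\textbf{One new zero.}
To each term of~\eqref{eq:swaps} we apply~\eqref{eq:tangent} with parameter $\exp(u(s_{(W,i)})-u(s_{(W,j)}))$. By (a), the resulting coefficient of $\mu^+_\alpha$ consists of two Riemann sums with mesh $z$. The exchanges in which $\alpha=(W,j)$ give at most $v(s_\alpha)+O(z)$, and those in which $\alpha=(W,i)$ give $-s_\alpha-w(s_\alpha)+O(z)$. As $zM\le b$, we get
\begin{equation}\label{eq:D1}
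\Delta_1\le\sum_\alpha\mu^+_\alpha\big(v(s_\alpha)-w(s_\alpha)-s_\alpha\big)+O(1).
\end{equation}

\smallskip\noindent\textbf{Several new zeros.}
Consider an accepted mutation from $W+i$ to $W':=W+D$, where $d:=|D|\ge2$. Let $\alpha:=(W,i)$, $\alpha':=(W',i)$ and $k:=|W'|+1$. By~\eqref{eq:tangent} with parameter $1$, its contribution to $\Delta_2$ is at most
\[
z^d\mu^+_\alpha\big(K(d-1)-1\big)+z^d\mu^-_{\alpha'}N^d\,\frac{(k-d)!}{k!},
\]
and both terms are positive. For every $j\in D$, monotonicity and acceptance give
\[
f(W'-j+i)<f(W+i)\le f(W')<f(W+j).
\]
So all elements of $D$ are counted both by $s_\alpha$ and by $q_{\alpha'}$. Given $\alpha$ and $d$ there are thus at most $(s_\alpha/z)^d/d!$ such mutations, and given $\alpha'$ and $d$ there are at most $\binom{q_{\alpha'}}d$. Since $q_{\alpha'}<k$, we have $b^d\binom{q_{\alpha'}}d(k-d)!/k!\le y_{\alpha'}^d/d!$. Summing over $d\ge2$ yields
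\begin{equation}\label{eq:D2}
\Delta_2\le\sum_\alpha\mu^+_\alpha\big((Ks_\alpha-K-1)e^{s_\alpha}+K+1+s_\alpha\big)+\sum_\alpha\mu^-_\alpha\big(e^{y_\alpha}-1-y_\alpha\big).
\end{equation}

We now add \eqref{eq:D0}, \eqref{eq:D1} and \eqref{eq:D2}. The coefficient of $\mu^-_\alpha$ is $0.75+1.2y_\alpha$. So~\eqref{eq:mass} and (c) give
\[
\Delta_0+\Delta_1+\Delta_2\le\sum_\alpha\mu^+_\alpha\big(G(s_\alpha)-\log\theta(y_\alpha)\big)-\gamma\mathcal I+2\gamma M+O(1).
\]
By (b) and Lemma~\ref{lem:numbers}, every $Z$ satisfies $\sum_{i\in Z}\log\theta(y_{(Z-i,i)})\ge0.03|Z|-O(1)$. Together with $G\le0.02$ and Lemma~\ref{lem:F} this shows that
\[
\Delta_0+\Delta_1+\Delta_2\le-0.01M-\gamma F+(K+3)\gamma M+O(1)\le-\gamma F+O(1).
\]

\smallskip\noindent\textbf{Several removed zeros.}
It remains to show that $\Delta_3\le O(1)$, and here crude bounds suffice. Consider a mutation from $Z$ to $Z'$ with $|U|=m\ge2$ and $|D|=d$. Let $\theta_{m,d}:=1/e$ if $1\le d\le m$, and $\theta_{m,d}:=1$ otherwise. By~\eqref{eq:tangent} the mutation contributes at most
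\[
z^{m+d-1}\Big(\theta_{m,d}\,\mu(Z')\frac{\pi(Z)}{\pi(Z')}+\mu(Z)\,t_{m,d}\Big),\qquad\text{where }t_{m,d}:=K(d-m)-1-\log\theta_{m,d}.
\]
Fix $m$ and $d$. A set $Z'$ of size $k\ge d$ is the destination of at most $\binom kdN^m/m!$ such mutations, and each has $\pi(Z)/\pi(Z')=N^{d-m}(k+m-d)!/k!$. So their first terms sum to at most
\[
\mu(Z')\,z^{m-1}\theta_{m,d}\,\frac{b^d}{d!}\binom{k+m}m .
\]
The second terms of the accepted mutations with a fixed origin $Z$ of size $k$ sum to at most
\[
\mu(Z)\,z^{m-1}\binom km\frac{b^d}{d!}\,t_{m,d}\qquad\text{if $d=0$ or $d>m$.}
\]
Indeed, for $d=0$ all mutations are accepted, and for $d>m$ we have $t_{m,d}>0$. For $1\le d\le m$ the second terms are not positive, and we drop them. Hence
\[
\Delta_3\le\sum_Z\mu(Z)\sum_{m\ge2}z^{m-1}\left[\binom{|Z|}mS_m+e^b\left(\binom{|Z|+m}m-\binom{|Z|}m\right)\right],
\]
where
\[
S_m:=-Km+\frac1e\sum_{d=1}^m\frac{b^d}{d!}+K\sum_{d>m}(d-m)\frac{b^d}{d!}.
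\]
The last sum is at most $(b-2)e^b+b+2<1.4$. Thus $S_2<-4.4+1.01+3.08<0$, and $S_m<-6.6+1.35+3.08<0$ for $m\ge3$. The difference of the two binomial coefficients is at most $m\binom{n+m-1}{m-1}\le2^{m-1}\binom{n+m-1}{m-1}$. We conclude that $\Delta_3\le e^b(1-2z)^{-n-1}=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For $k\ge1$ let $t(k):=\gamma^{-1}\log(k(\log N+K))$. By Lemmas~\ref{lem:entropydrift} and~\ref{lem:main} there is a constant $C_1$ such that
\begin{equation}\label{eq:few}
\Exp[|Z_t|]\le C_1\qquad\text{whenever }|Z_0|\le k\text{ and }t\ge t(k).
\end{equation}
A state $Z$ is left at rate at most $|Z|(1+z)^n\le e^b|Z|$, and the mutations that just remove one zero have total rate $|Z|$. So from any state with at most $2C_1$ zeros, the chain reaches $\emptyset$ within one unit of time with probability $\Omega(1)$. By~\eqref{eq:few} and Markov's inequality there is thus a constant $p_0>0$ such that, from any state with at most $k$ zeros, $\emptyset$ is reached within time $t(k)+1$ with probability at least $p_0$. Applying this repeatedly with $k=n$ shows that the expected hitting time of $\emptyset$ is $O(\log n)$.

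For the whp statement, consider $r:=\lceil\log\log n\rceil$ consecutive intervals of length $t(\log n)+1=O(\log\log n)$, beginning at time $t(n)$. By~\eqref{eq:few}, each of them starts with more than $\log n$ zeros with probability at most $C_1/\log n$. So the chain fails to reach $\emptyset$ by the end of the last interval with probability at most $rC_1/\log n+(1-p_0)^r=o(1)$. The total time is again $O(\log n)$.

Since the rounds arrive at rate $\nu=\Theta(n)$, the number of rounds is $O(n\log n)$ in expectation and whp.
\end{proof}

\subsection{Large Mutation Parameters}\label{sec:slow}

\begin{theorem}\label{thm:slow}
For every constant $c\ge1.589$ there is a monotone function on which the EA with mutation rate $c/n$ and a uniformly random starting point has optimization time $e^{\Omega(n)}$ with probability $1-e^{-\Omega(n)}$.
\end{theorem}

The idea is to compare strings lexicographically, with an order of the positions that slowly \emph{rotates}. Each position slides from the most significant end of the order to the least significant end, and then returns to the top. It collects zeros while it is insignificant. It thus arrives at the top with many zeros, and there the removal of a zero is accepted no matter how many new zeros come with it.

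A static function needs a clock to drive the rotation. We use the number of zeros in a small random set of top priority. When this set is almost exhausted we replace it, by means of the level construction of Lengler and Steger~\cite{LS}. The idea of revealing the random sets only when they are needed is also taken from there.

We describe the significance of a position by a \emph{rank} $s\in[0,c)$. The next lemma provides the weight that a zero of rank $s$ will have in our potential.

\begin{lemma}\label{lem:h}
For every $c\ge1.589$ there are $g>0$ and a smooth function $h:[0,c]\to(0,\infty)$ with $h(0)=h(c)$ such that, with $H(s):=\int_0^sh(t)\,dt$,
\[
e^s\big(H(s)-h(s)\big)-5h'(s)\ge g\qquad\text{for all }s\in[0,c].
\]
\end{lemma}
\begin{proof}
Let
\[
E(s):=e^{-(e^s-1)/5},\qquad J(s):=\int_0^se^{-t}E(t)\,dt,\qquad a:=\frac{1-e^{-c}}{J(c)},\qquad h(s):=e^s(1-aJ(s)).
\]
Then $h(0)=h(c)=1$, and $h$ is positive because $J$ is increasing. We compute $h'-h=-aE$ and $(e^{-s}h')'=aE/5$. Hence $5e^{-s}h'+h-H$ is constant, and its value at $s=0$ is $6-5a$. The left hand side in the lemma therefore equals $(5a-6)e^s$, and it suffices to show that
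\begin{equation}\label{eq:criterion}
1-e^{-c}-1.2\,J(c)>0 .
\end{equation}
The derivative of this expression with respect to $c$ is $e^{-c}(1-1.2E(c))$, which is positive for $c\ge1$. So we may assume $c=1.589$. The elementary integrals $I_l:=\int_0^ce^{-t}(e^t-1)^l\,dt$ for $l=0,\ldots,6$ are, up to rounding,
\[
0.795870,\quad0.793130,\quad1.516718,\quad3.773941,\quad10.69088,\quad32.6120,\quad104.267 .
\]
Since $e^{-x}\le\sum_{l=0}^6(-x)^l/l!$ for $x\ge0$, we get $J(c)\le\sum_{l=0}^6(-1/5)^lI_l/l!<0.66319$. Thus $1.2\,J(c)<0.79583<I_0=1-e^{-c}$.
\end{proof}

We extend $h$ to a Lipschitz function on $\R$ with period $c$, and we denote its extreme values by $h_{\min}$ and $h_{\max}$. Let
\[
\omega:=5e^{-c}\qquad\text{and}\qquad\eta:=\min\Big\{\frac12,\ \frac{ge^{-c}}{4h_{\max}}\Big\}.
\]
We choose three further positive constants $\beta$, $\delta$ and $\rho$, in this order, each sufficiently small in terms of $c$ and the preceding ones. Below, the constants hidden in $O(\cdot)$ depend only on $c$, while those in $O_\delta(\cdot)$ and $\Omega(\cdot)$ may also depend on $\beta$ and $\delta$, but not on $\rho$.

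\medskip\noindent\textbf{The function.}
For $0\le m\le n$ let $\hat m:=\max\{m,\delta n/2\}$, and give position $j\in[n]$ the rank
\[
s_m(j):=\Big(\frac{cj}n+\omega\log\hat m\Big)\bmod c\ \in[0,c).
\]
The ranks are equally spaced at distance $c/n$. Let $\BV_m(Z)\in\{0,\ldots,2^n-1\}$ be the value of the string $Z$ as a binary number, where positions of larger rank $s_m$ are more significant. Let $L:=\lceil e^{\rho n}\rceil$ and $B_0:=\emptyset$, and let $B_1,\ldots,B_{L+1}$ be independent random sets that contain each position independently with probability $\beta$. We define
\[
\ell(Z):=\max\{p\in\{0,\ldots,L\}:|Z\cap B_p|\le\delta n\},\qquad m(Z):=|Z\cap B_{\ell(Z)+1}|,
\]
\[
f(Z):=2^n\big((n+1)\ell(Z)-m(Z)\big)+\BV_{m(Z)}(Z).
\]
So $f$ compares the triples $(\ell,-m,\BV_m)$ lexicographically. Removing a zero cannot decrease the \emph{level} $\ell$. If it leaves $\ell$ unchanged, then it cannot increase $m$. If it leaves both unchanged, then it increases $\BV_m$. Hence $f$ is monotone for every choice of the sets.

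\medskip\noindent\textbf{A modified algorithm.}
We first analyse a process that keeps a counter $p$, initially $0$, and does not look at $B_{p+2},B_{p+3},\ldots$. Write $B:=B_{p+1}$. Let $Z$ be the current point and $Z'$ the offspring, and let $m:=|Z\cap B|$ and $m':=|Z'\cap B|$.
\begin{itemize}
\item If $m'\le\delta n$, then $Z'$ is accepted and $p$ increases by one.
\item Otherwise $Z'$ is accepted if and only if $|Z'\cap B_p|\le\delta n$ and either $m'<m$, or $m'=m$ and $\BV_m(Z')\ge\BV_m(Z)$.
\end{itemize}
The current point always satisfies $|Z\cap B_p|\le\delta n$. Our potential for the counter value $p$ is
\[
\Psi_p(Z):=\Big(\frac{\hat m}n\Big)^{\eta}\,Y(Z),\qquad\text{where }Y(Z):=\sum_{j\in Z\setminus B}h(s_m(j))\text{ and }m=|Z\cap B| .
\]

\begin{lemma}\label{lem:step}
Assume that $|B_p|,|B|\le2\beta n$ and $m>\delta n$. Let $Z^*$ be the point after one round of the modified algorithm, and let $X$ be the number of bits flipped in this round. Then $|\Psi_p(Z^*)-\Psi_p(Z)|=O_\delta(X)$. If moreover $|Z\setminus B|\le\beta n$, then
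\[
\Exp[\Psi_p(Z^*)-\Psi_p(Z)]\ge\frac{\eta c}n\,\Psi_p(Z)-O_\delta(1/n).
\]
\end{lemma}
\begin{proof}
Write $s_j:=s_m(j)$, $k:=|Z\setminus B|$ and $R:=m-|Z^*\cap B|$, so that $0\le R\le X$. The round decreases all ranks, modulo $c$, by the same amount $\sigma\ge0$, where
\[
\sigma=O_\delta(R/n)\qquad\text{and}\qquad\sigma=\omega R/m+O_\delta(R^2/n^2).
\]
We split $Y(Z^*)-Y(Z)=\Lambda_1+\Lambda_2$, where
\[
\Lambda_1:=\sum_{j\in Z^*\setminus B}h(s_j)-\sum_{j\in Z\setminus B}h(s_j),\qquad\Lambda_2:=\sum_{j\in Z^*\setminus B}\big(h(s_j-\sigma)-h(s_j)\big).
\]
Both terms are $O_\delta(X)$. Since $Y=O(n)$, it follows that
\begin{equation}\label{eq:Psi}
\Psi_p(Z^*)-\Psi_p(Z)=\Big(\frac mn\Big)^\eta\Big(\Lambda_1+\Lambda_2-\frac{\eta R}m\,Y(Z)\Big)+O_\delta(X^2/n).
\end{equation}
This proves the first claim, as $X\le n$. From now on assume $k\le\beta n$.

We start with $\Lambda_1$. The set $S:=Z\cup B_p\cup B$ has size at most $5\beta n$. For $j\in Z\setminus B$ let $A_j$ be the event that $j$ is flipped, but no other position of $S$ and no position of larger rank is flipped. These events are disjoint, each of them implies acceptance, and
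\[
\Pr[A_j]=\frac cn\big(e^{s_j-c}+O(\beta)\big).
\]
Given $A_j$, every position outside $S$ of rank less than $s_j$ becomes a zero with probability $c/n$. These new zeros have expected total weight $H(s_j)+O(\beta)$. On the other hand, $j$ can only be removed if $A_j$ occurs or if $j$ is flipped together with another position of $S$. The latter event has probability $O(\beta/n)$. Therefore
\begin{equation}\label{eq:L1}
\Exp[\Lambda_1]\ge\frac{ce^{-c}}n\sum_{j\in Z\setminus B}\Big(e^{s_j}\big(H(s_j)-h(s_j)\big)-O(\beta)\Big).
\end{equation}

Next we consider $\Lambda_2$. Replacing $Z^*$ by $Z$ in its definition changes it by $O(X\sigma)$. We have $h(s_j-\sigma)-h(s_j)=-\sigma h'(s_j)+O(\sigma^2)$ unless $s_j<\sigma$. There are at most $1+\sigma n/c$ exceptional positions, and for each of them the error is $O(\sigma)$. Hence
\[
\Lambda_2=-\frac{\omega R}m\sum_{j\in Z\setminus B}h'(s_j)+O_\delta(X^2/n).
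\]
Now $R$ is at most the number of flipped positions in $Z\cap B$. Moreover, $R=1$ whenever exactly one position of $B_p\cup B$ is flipped and this position lies in $Z\cap B$. So $(1-4c\beta)cm/n\le\Exp[R]\le cm/n$, and we obtain
\begin{equation}\label{eq:L2}
\Exp[\Lambda_2]\ge-\frac{ce^{-c}}n\sum_{j\in Z\setminus B}\big(5h'(s_j)+O(\beta)\big)-O_\delta(1/n).
\end{equation}
By~\eqref{eq:L1}, \eqref{eq:L2} and Lemma~\ref{lem:h}, for sufficiently small $\beta$,
\[
\Exp[\Lambda_1+\Lambda_2]\ge\frac{ce^{-c}g}{2n}\,k-O_\delta(1/n)\ge\frac{2\eta c}n\,Y(Z)-O_\delta(1/n).
\]
Inserting this and $\Exp[R]\le cm/n$ into~\eqref{eq:Psi} proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\psi:=h_{\min}\beta\delta^\eta$ and $\eps:=\beta h_{\min}/(4h_{\max})$. As $0<\eta<1$, we can choose $\delta$ so small that
\begin{equation}\label{eq:delta}
(\beta\eps/2)^\eta\,h_{\min}\,\eps/2\ge\psi\qquad\text{and}\qquad\beta\eps\delta^\eta\ge4\delta .
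\end{equation}
The first two of the following observations are immediate from the definition of $\Psi_p$. The third follows from the Chernoff bound and~\eqref{eq:delta}.
\begin{enumerate}
\item[(i)] If $\Psi_p(Z)\le\psi n$ and $m>\delta n$, then $|Z\setminus B|\le\beta n$.
\item[(ii)] If $\Psi_p(Z)>\psi n/4$, then $|Z|\ge\eps\delta^\eta n$. If in addition $m\le\delta n$, then $|Z|\ge\eps n$.
\item[(iii)] If $|Z|\ge\eps n$ and $Z$ is independent of $B$, then with probability $1-e^{-\Omega(n)}$ we have $m\ge\beta\eps n/2>\delta n$ and $|Z\setminus B|\ge\eps n/2$, and hence $\Psi_p(Z)\ge\psi n$.
\end{enumerate}
We run the modified algorithm for $L-1$ rounds and reveal $B_{p+1}$ only when the counter reaches $p$. We abort if a revealed set has size more than $2\beta n$, or if a round flips more than $\eps\delta^\eta n/2$ bits. Each such event has probability $e^{-\Omega(n)}$.

Suppose that the counter reaches $p$ at a point with at least $\eps n$ zeros. For $p=0$ this holds with probability $1-e^{-\Omega(n)}$. By (iii), with probability $1-e^{-\Omega(n)}$ we then have $\Psi_p\ge\psi n$ and $m>\delta n$. The second inequality persists until the counter increases. By (i) and Lemma~\ref{lem:step}, the drift of $\Psi_p$ is at least $\eta c\psi/8$ whenever $\psi n/4<\Psi_p<\psi n$. Its increments are $O_\delta(X)$, and $\Exp[e^X]=O(1)$. So by Lemma~\ref{lem:negative}, with probability $1-Le^{-\Omega(n)}$ we have $\Psi_p>\psi n/4$ up to and including the round in which the counter increases, or until the end of the run. By (ii), all these points have at least $\eps\delta^\eta n$ zeros, and the counter can only reach $p+1$ at a point with at least $\eps n$ zeros.

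A union bound over $p$ shows that, with probability $1-L^2e^{-\Omega(n)}$, we do not abort and all points and offspring of the run have at least $\eps\delta^\eta n/2$ zeros.

It remains to compare the modified algorithm with the EA on $f$, using the same starting point and the same mutations. When an offspring is created at counter value $p$, the sets $B_{p+2},\ldots,B_{L+1}$ are independent of the history and of this offspring. If the offspring has at least $\eps\delta^\eta n/2$ zeros, then by~\eqref{eq:delta} each of these sets contains at least $2\delta n$ of them in expectation. So with probability $1-L^2e^{-\Omega(n)}$, every offspring has more than $\delta n$ zeros in each of the sets that are unrevealed at its creation. In the same way, the starting point has level $0$.

In this case the level of an offspring $Z'$ is $p+1$ if $m'\le\delta n$. Otherwise it is $p$ if $|Z'\cap B_p|\le\delta n$, and less than $p$ if not. By induction, the current point therefore always has level $p$, and the two algorithms make the same decisions.

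For sufficiently small $\rho$, the total failure probability is $e^{-\Omega(n)}$. This probability is taken over both the sets and the run. Hence there is a fixed choice of the sets for which the EA misses the optimum of $f$ in its first $L-1$ rounds with probability $1-e^{-\Omega(n)}$.
\end{proof}

The range $1.54\le c<1.589$ remains open. One source of loss in Lemma~\ref{lem:main} is that we use no relation between the ranks $s_\alpha$ and $y_\alpha$ other than (c), although for lexicographic functions they are closely tied to each other. We therefore expect $c^*$ to lie near the upper end of the range, but we have no proof of this.

\end{document}
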